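\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\title{A Universal Gap Between the Ball and All Other\\[3pt] Ground States of Repulsive Liquid Drops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider perimeter plus an arbitrary radial, nonincreasing repulsion at
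fixed volume in $\R^3$. We prove that every global minimizer is either a ball
or differs from every ball by a definite fraction of its volume. This
fraction is an absolute constant, independent of the kernel and of the
volume. Hence the ball always loses global minimality by a jump, and the
continuous transitions recently found for weighted Yukawa droplets cannot
occur without the weight. The result is false for general nonnegative radial
kernels. We compare each set near the ball with a convex combination of one
ball, two balls, and a spherical shell, chosen independently of the kernel.
The main step is a stability inequality for the mean covariogram, with the
optimal constant $9/2$, which holds for all sets of finite perimeter and
uniformly at short distances.
\end{abstract}

\section{The question and the main result}\label{sec:intro}

Can a slightly deformed ball be the ground state of a liquid drop model? Liu
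and Zhang \cite{LZ} showed that it can when a designed radial weight
multiplies the Yukawa interaction. Nonspherical ground states also exist in
unweighted screened models \cite{BMP}, but their shapes are not known. We
answer the question for all unweighted isotropic repulsive models at once.
The answer is no, with a gap that does not depend on the model.

Call $K:(0,\infty)\to[0,\infty)$ a \emph{repulsive kernel} if it is
nonincreasing, tends to zero at infinity, and satisfies
$\int_0^1r^2K(r)\dd r<\infty$. Put
\begin{equation}\label{eq:model}
 F_K(E)=P(E)+I_K(E),\qquad I_K(E)=\iint_{E\times E}K(|x-y|)\dd x\dd y .
\end{equation}
The class contains the Coulomb, Riesz, Yukawa, and truncated Coulomb kernels,
with any coupling. We assume no smoothness and no positive definiteness.

Dilating $E$ by $R$ amounts to replacing $K(r)$ by $R^4K(Rr)$, which is again
repulsive. So it is enough to treat one volume. A set is \emph{admissible} if
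it has finite perimeter and the volume of the unit ball $B$. Null sets are
ignored. The isoperimetric deficit and the asymmetry are
\[
 \delta(E)=\frac{P(E)}{4\pi}-1,\qquad
 \alpha(E)=\min_{x\in\R^3}\frac{|E\triangle(B+x)|}{|B|}.
\]
Let $B'$ be a ball of volume $|B|/2$. Two disjoint copies of $B'$ have
deficit $\delta_2=2^{1/3}-1$.

\begin{theorem}[Universal gap and discontinuous transition]\label{thm:main}
There are absolute constants $\eta>0$ and $0<\delta_0<\delta_2$ such that the
following statements hold for every repulsive kernel $K\not\equiv0$.
\begin{enumerate}
\item Every global minimizer $E$ of $F_K$ among admissible sets is a ball or
satisfies
\[
 \alpha(E)>\eta\qquad\text{and}\qquad\delta(E)>\delta_0 .
\]
\item If $E$ is admissible, $0<\delta(E)\le\delta_0$, and
$\theta=\delta(E)/\delta_2$, then
\begin{equation}\label{eq:mixture}
 F_K(E)>(1-\theta)F_K(B)+\theta\cdot2F_K(B').
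\end{equation}
\item The couplings $\beta\ge0$ for which $B$ minimizes $F_{\beta K}$ form an
interval $[0,\beta_g]$, with $4\pi\delta_0/I_K(B)\le\beta_g<\infty$. For
$\beta<\beta_g$ the only minimizers are balls. For $\beta>\beta_g$,
\begin{equation}\label{eq:kink}
 \inf F_{\beta K}-F_{\beta K}(B)\le-4\pi\delta_0\,\frac{\beta-\beta_g}{\beta_g}.
\end{equation}
\end{enumerate}
\end{theorem}

So the first global transition is always of first order. The energy gain in
\eqref{eq:kink} is linear in $\beta-\beta_g$, whereas in the weighted models
of \cite{LZ} it is quadratic.

The obstacle to a uniform statement comes from kernels of very short range.
They can cancel the perimeter to leading order, and the energy then has no
uniform coercivity. We handle them by a geometric inequality. With $\Av$
denoting a normalized average, the mean covariogram is
\[
 C_E(t)=\Av_{\omega\in\Sph}|E\cap(E+t\omega)| .
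\]

\begin{theorem}[Sharp stability of the covariogram at short distances]
\label{thm:cov}
For every $0<\lambda<9/2$ there is $0<\tau\le1/10$ such that every admissible
$E$ satisfies
\begin{equation}\label{eq:cov}
 C_E(t)\ge|B|-\frac t4P(E)+\frac{\pi t^3}{12}
 \left(1+\frac{\lambda\,\delta(E)}{1+\delta(E)/\tau}\right)
 \qquad(0<t\le\tau).
\end{equation}
The statement is false for every $\lambda>9/2$.
\end{theorem}

The value of the constant matters. Comparison with two balls requires
$\lambda>1/\delta_2=3.847\ldots$, and an argument that uses only the mean
curvature stops at $\lambda=3$.

The hypotheses of Theorem~\ref{thm:main} are needed. Translation invariance
cannot be dropped, by \cite{LZ}. Neither can monotonicity. Take
$K=\beta\one_{[2-2\eps,3]}$. A ball of radius $1-\eps$ together with a small
distant ball has zero interaction and deficit $O(\eps^{2/3})$, while
$I_K(B)>0$. Minimizers exist because $K$ has compact support \cite{Rigot}.
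For large $\beta$ they are not balls, and their deficit is $O(\eps^{2/3})$.

The constants $\eta,\delta_0,\tau$ come from compactness and are not explicit.
We do not identify the minimizers beyond the gap, and we treat only dimension
three.

\paragraph{Relation to earlier work.}
Chodosh and Gianocca \cite{CG} classified the minimizers for the Coulomb
kernel. Deng and Luo \cite{DL} did so for all Riesz kernels in $\R^3$. In
those models every minimizer is a ball. Bronsard, Merlet, and Pegon
\cite{BMP} showed that this fails for some Yukawa and truncated Coulomb
kernels, so both alternatives in Theorem~\ref{thm:main} occur. For general
kernels, minimality of the ball is known in perturbative regimes: small
volume \cite{CFP}, and large volume with subcritical first moment \cite{GMP}.
The Yukawa ball is studied in \cite{BDT}. Nonspherical \emph{critical points}
do bifurcate from the ball \cite{Frank,DRGM}. Our theorem shows that, for
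every repulsive kernel, such a branch is not minimizing near the ball.

The closest work in method is \cite{DL}. The convex combination in
\eqref{eq:mixture} appears there for Riesz kernels. Their Lemma~2.5 gives
\eqref{eq:cov} with $\lambda=0$ for all $t\le2$. Its proof combines a
spherical cap inequality, an Euler equation, and Willmore's inequality, and
their Lemma~2.6 uses a dilation identity. We use these ideas in
Sections~\ref{sec:identities} and~\ref{sec:short}. What we add is the
directional remainder in the cap inequality, the sharp stability term that it
produces, and a comparison valid for all kernels simultaneously.

Theorem~\ref{thm:cov} is a nonlocal counterpart of the estimate of R\"oger
and Sch\"atzle \cite{RS}, who bound the isoperimetric deficit by the Willmore
deficit. Second-order expansions of nonlocal perimeters are studied in
\cite{KS}, and a bending energy is derived from the planar Yukawa model in
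\cite{MNS}. Replacing a counterexample by a penalized minimizer is the
selection principle of \cite{CL,AFM}.

\paragraph{Outline of the proof.}
Every repulsive kernel is a superposition of step kernels, so we prove
inequalities for all steps at once. For Theorem~\ref{thm:cov} we minimize the
violation jointly over the set and the distance $t$. The two optimality
conditions make the boundary nearly umbilical, and we linearize an exact
identity at the sphere. Degrees $\ell\ge3$ are controlled by the mean
curvature. Degree two needs a further identity, computed in
Appendix~\ref{app:quad}. Steps of length at least $\tau$ are treated by a
spherical harmonic expansion. A shell competitor then excludes sets of small
asymmetry and large perimeter.

\section{Exact identities for the covariogram}\label{sec:identities}

Define $W_t(E)$ and $w_t(E)$ by
\begin{equation}\label{eq:W}
 W_t(E)=C_E(t)-|E|+\frac t4P(E)=\frac{\pi t^3}{12}\big(1+w_t(E)\big).
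\end{equation}
Averaging the bound
$|E\setminus(E+t\omega)|\le\frac t2\int_{\partial^*E}|\omega\cdot\nu|$ gives
$W_t\ge0$. Every ball of radius at least $t/2$ has $W_t=\pi t^3/12$. Also
$|C_E(t)-C_G(t)|\le2|E\triangle G|$.

In the rest of this section $E$ is admissible and bounded, with $C^1$
boundary $\Sigma$ and outer normal $\nu$. Primes denote derivatives in $t$,
and $u_t(x)=\Av_\omega\one_E(x+t\omega)$.

\begin{lemma}[Boundary formulas]\label{lem:boundary}
The function $C_E$ is $C^1$ on $(0,\infty)$, and
\begin{equation}\label{eq:Cprime}
 C_E'(t)=\int_\Sigma\Av_\omega\big[\omega\cdot\nu\,\one_E(x+t\omega)\big].
\end{equation}
The first variation of $C_E(t)$ along a smooth field $X$ is
$2\int_\Sigma u_tX\cdot\nu$. For every continuous even matrix function
$M(\omega)$,
\begin{equation}\label{eq:matrix}
 2\int_\Sigma\Av_\omega\big[M(\omega)(x+\tfrac t2\omega)\cdot\nu\,
 \one_E(x+t\omega)\big]
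 =\Av_\omega\big[\tr M(\omega)\,|E\cap(E+t\omega)|\big].
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$. Distinct spheres meet in sets of zero area, so $\partial B_t(x)$
meets $\Sigma$ in positive area for at most countably many $x$. For all other
$x$, dominated convergence shows that spherical averages of $\one_E$ are
continuous at $(x,t)$, jointly with small smooth deformations of $E$.

Formula \eqref{eq:Cprime} holds in distributions because
$D\one_E=-\nu\,\mathcal H^2|_\Sigma$, and its right side is continuous. The
first variation follows from
$C_G(t)-C_E(t)=\int(\one_G-\one_E)(u_t^G+u_t^E)$.

By Fubini's theorem, $\Sigma\cap(\Sigma-t\omega)$ has zero area for almost
every $\omega$. Apply the divergence theorem to
$y\mapsto M(\omega)(y+\frac t2\omega)$ on $E\cap(E-t\omega)$, and average in
$\omega$. Since $M$ is even, the two parts of the boundary contribute
equally. This proves \eqref{eq:matrix}.
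\end{proof}

Let $0<t\le1$ and $c=t/2$. At $x\in\Sigma$ write
$\omega=z\nu+\sqrt{1-z^2}\,e$, where $e$ is a unit tangent vector. Then
$\Av_\omega=\frac12\Av_e\int_{-1}^1\dd z$. Set
\[
 Z=\one_E(x+t\omega)-\one_{\{z<-c\}},
\]
which vanishes when $E=B$. Define
\begin{equation}\label{eq:kD}
 k(x,e)=-\frac1c\int_{-1}^1Z\dd z,\qquad \bar k=\Av_ek,\qquad
 D(x)=\frac2{c^2}\Av_e\int_{-1}^1(z+c)Z\dd z .
\end{equation}
One may think of $1+k$ as the normal curvature in the direction $e$, measured
at distance $t$.

\begin{lemma}[The identity with remainder]\label{lem:identity}
We have $D\ge\Av_ek^2\ge\bar k^2$ and $1-2u_t=c(1+\bar k)$ on $\Sigma$. For
every choice of origin,
\begin{gather}
 W_t'=\frac{t^2}{16}\int_\Sigma(1+2\bar k+D)
 \ge\frac{t^2}{16}\int_\Sigma(1+\bar k)^2,\label{eq:Wprime}\\
 \int_\Sigma(1+\bar k)\,x\cdot\nu=P(E)-\frac{3W_t-tW_t'}c,\label{eq:dilation}\\
 w_t+\frac t3\Big(1-\frac{t^2}4\Big)w_t'
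 =3\delta(E)+\frac1{4\pi}\int_\Sigma\big[D+2\bar k(1-x\cdot\nu)\big].
 \label{eq:exact}
\end{gather}
\end{lemma}
\begin{proof}
The function $Z$ has the sign of $z+c$, and $|Z|\le1$. If $m_\pm$ are the
lengths of the sets $\{z:Z=\pm1\}$, then
\[
 \int(z+c)Z\dd z\ge\tfrac12(m_+^2+m_-^2)\ge\tfrac12(m_+-m_-)^2=\tfrac12c^2k^2 .
\]
This is the bound on $D$. The definitions give
\[
 u_t=\frac{1-c}2-\frac c2\bar k,\qquad
 \Av_\omega\big[z\one_E(x+t\omega)\big]
 =-\frac{1-c^2}4+\frac{c^2}4D+\frac{c^2}2\bar k .
\]
With \eqref{eq:Cprime} this proves \eqref{eq:Wprime}. Taking $M$ to be the
identity in \eqref{eq:matrix} gives $2\int u_t\,x\cdot\nu=3C_E-tC_E'$. Since
$\int x\cdot\nu=4\pi$, this is \eqref{eq:dilation}.

In terms of $w_t$, the two identities read
\[
 w_t+\frac t3w_t'=\delta+\frac1{4\pi}\int(2\bar k+D),\qquad
 \frac1{4\pi}\int\bar k\,x\cdot\nu=\delta+\frac{t^3}{24}w_t' .
\]
Combining them gives \eqref{eq:exact}.
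\end{proof}

\section{The sharp inequality at short distances}\label{sec:short}

Fix $0<\lambda<9/2$. For $0<\tau\le1/10$ put
$\varphi(\delta)=\lambda\delta/(1+\delta/\tau)$. Then \eqref{eq:cov} says
$w_t(E)\ge\varphi(\delta(E))$. For $\delta\ge0$,
\begin{equation}\label{eq:phi}
 0\le\varphi(\delta)\le\lambda\min\{\delta,\tau\},\qquad
 0<(1+\delta)\varphi'(\delta)\le\lambda .
\end{equation}
We write $H$ for the sum of the principal curvatures, so that $H=2$ on the
unit sphere.

\subsection{Minimizing over the set and the distance}

\begin{lemma}[An extremal counterexample]\label{lem:extremal}
Suppose \eqref{eq:cov} fails for a given $\tau$. Then there are
$t\in(0,\tau]$ and a bounded admissible set $E$, not a ball, whose boundary is
of class $W^{2,p}$ for all $p<\infty$, with the following properties. Here $C$
is an absolute constant.
\begin{enumerate}
\item $\bar k=aH-1-b$ for constants $a,b$ with $|a-\frac12|+|b|\le Ct^2$.
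\item $\int_\Sigma H^2\le16\pi+C\tau$.
\item For every choice of origin,
\begin{equation}\label{eq:violation}
 3\delta(E)+\frac1{4\pi}\int_\Sigma\big[D+2\bar k(1-x\cdot\nu)\big]
 \le\lambda\delta(E).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Existence.} Minimize
\[
 J(s,E)=s\big(w_s(E)-\varphi(\delta(E))\big)
 =\frac{12}{\pi s^2}\big[f_s(P(E))+C_E(s)-|B|\big]-s
\]
over $0<s\le\tau$ and admissible $E$. Here
$f_s(P)=\frac s4P-\frac{\pi s^3}{12}\varphi(\frac P{4\pi}-1)$, and
$s/8\le f_s'\le s/4$. The infimum is negative by assumption. Since
$J\ge-s(1+\lambda\tau)$, a minimizing sequence has $s$ bounded below, and
hence bounded perimeter. We may assume $s\to t>0$.

We use the standard splitting argument, as in \cite{KMN}. The relative
isoperimetric inequality bounds $\sum_Q|E\cap Q|^{2/3}$, summed over a grid of
unit cubes. So the cube volumes, in decreasing order, have uniformly small
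tails. Along a subsequence, mutually diverging translates converge locally to
a countable family $(E^i)$ with $\sum|E^i|=|B|$. Define $P$ and $C$ on
families by summation. Both are lower semicontinuous in this limit.
Truncating and separating the members shows that families have the same
infimum as sets. So $(E^i)$ minimizes $J(t,\cdot)$ among families.

The bound $f_t'\ge t/8$ now gives
$P(E)\le P(G)+\frac{16}t|E\triangle G|$ for every family $G$ of the same
volume. By the usual volume-fixing variations, the members are
$(\Lambda,r_0)$-minimizers of perimeter with common constants. The density
estimates and the regularity theorem in dimension three
\cite[Part~III]{Maggi} show that only finitely many members are nonempty, and
that each is bounded with $C^{1,\gamma}$ boundary. Placing them far apart
gives a minimizing pair $(t,E)$. The set $E$ is not a ball, because
$J(t,B)=0$.

\emph{Optimality in the distance.} Put $g=w_t-\varphi<0$. The left derivative
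of $J(\cdot,E)$ at $t$ is nonpositive, so $tw_t'\le-g$. Hence
\begin{equation}\label{eq:s-opt}
 w_t+\mu\,tw_t'\le\varphi+(1-\mu)g\le\varphi\qquad(0\le\mu\le1).
\end{equation}
With $\mu=(1-t^2/4)/3$, formulas \eqref{eq:exact} and \eqref{eq:phi} give
\eqref{eq:violation}. With $\mu=1/3$ we get
$W_t'\le\frac{\pi t^2}4(1+\lambda\tau)$. By \eqref{eq:Wprime},
\begin{equation}\label{eq:kbound}
 \int_\Sigma(1+\bar k)^2\le4\pi(1+\lambda\tau).
\end{equation}
Moreover $0\le W_t\le Ct^3$ and $0\le W_t'\le Ct^2$. Since $C_E\ge0$,
\eqref{eq:W} gives $P(E)\le C/t$.

\emph{Optimality in the set.} By Lemma~\ref{lem:boundary}, the function
$f_t'(P(E))H+2u_t$ is constant on $\Sigma$, in the weak sense. So $H$ is
bounded, and $\Sigma$ is $W^{2,p}$ by elliptic regularity. After division by
$c$ the equation becomes
\[
 aH-(1+\bar k)=b,\qquad a=\frac12-\frac{t^2}{24}\varphi'(\delta).
\]
Multiply by $x\cdot\nu$ and integrate. Using $\int Hx\cdot\nu=2P(E)$ and
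\eqref{eq:dilation},
\[
 4\pi b=-\frac{t^2}{12}\varphi'(\delta)P(E)+\frac{3W_t-tW_t'}c .
\]
This is $O(t^2)$ by \eqref{eq:phi}, which proves the first assertion. Finally
$\norm H_2\le a^{-1}\big(\norm{1+\bar k}_2+|b|P(E)^{1/2}\big)$, and the last
term is $O(t^{3/2})$. With \eqref{eq:kbound} this proves the second.
\end{proof}

\subsection{Linearization at the sphere}

We use three results on smooth closed connected surfaces in $\R^3$.
Willmore's inequality states $\int H^2\ge16\pi$, with equality only for round
spheres. If the genus is positive, then $\int H^2\ge8\pi^2$ \cite{MN}. If the
area is $4\pi$ and the trace-free second fundamental form
$\mathring{\mathrm{II}}$ is small in $L^2$, then a translate of the surface
has a conformal parametrization $\psi$ over $\Sph$, with conformal factor $h$,
such that
\begin{equation}\label{eq:DM}
 \norm{\psi-\mathrm{id}}_{W^{2,2}}+\norm{h-1}_\infty
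 \le C\norm{\mathring{\mathrm{II}}}_2 .
\end{equation}
This is the theorem of De Lellis and M\"uller \cite{DM1,DM2}. We denote points
of $\Sph$ by $\sigma$, and drop the index $j$ from functions on $\Sigma_j$.

\begin{lemma}[Limits of nearly round surfaces]\label{lem:linear}
Let $E_j$ be bounded admissible sets, not balls, with $W^{2,p}$ boundaries
$\Sigma_j$ for all $p<\infty$. Suppose $\int_{\Sigma_j}H^2\to16\pi$, and define
$\eps_j>0$ by $\eps_j^2=\int_{\Sigma_j}H^2-16\pi$. After translations and
along a subsequence, there are bi-Lipschitz maps $\psi_j:\Sph\to\Sigma_j$
converging uniformly to the identity, with area elements converging uniformly
to one, and there is $v\in W^{2,2}(\Sph)$ of mean zero, such that
\begin{gather}
 \frac{x-\nu}{\eps_j}\to v\sigma+\nabla v,\qquad
 \frac{1-x\cdot\nu}{\eps_j}\to-v,\qquad
 \frac{H-2}{\eps_j}\rightharpoonup-\Delta v-2v,\label{eq:limits}\\
 \frac{\delta(E_j)}{\eps_j^2}\to\frac1{8\pi}\int_{\Sph}\big(|\nabla v|^2-2v^2\big).
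 \label{eq:deficit-limit}
\end{gather}
The limits in \eqref{eq:limits} hold in $L^2(\Sph)$ after composition with
$\psi_j$. Moreover
\begin{equation}\label{eq:mink}
 \eps_j^2=48\pi\delta(E_j)+\int_{\Sigma_j}(H-2)^2
 +4\int_{\Sigma_j}(H-2)(1-x\cdot\nu).
\end{equation}
\end{lemma}
\begin{proof}
Identity \eqref{eq:mink} follows from $\int Hx\cdot\nu=2P(E_j)$ and
$\int x\cdot\nu=4\pi$.

The two lower bounds for $\int H^2$ extend to $W^{2,p}$ surfaces by
approximation. So for large $j$ the surface $\Sigma_j$ is connected and has
genus zero. The Gauss--Bonnet formula gives
$2\norm{\mathring{\mathrm{II}}}_2^2=\eps_j^2$. This is positive, since a
totally umbilical closed surface is a round sphere.

Rescale $\Sigma_j$ to area $4\pi$. Approximate it by a smooth surface of the
same area, within $\eps_j^2$ in $W^{2,2}$ and in $C^1$, and apply
\eqref{eq:DM}. By Rellich's theorem we obtain parametrizations
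$\mathrm{id}+\eps_jX_j$ of the rescaled surfaces such that $X_j\to X$ in
$W^{1,p}$ for all $p<\infty$, with $X\in W^{2,2}$. The induced metrics
converge uniformly to the round one. Put $v=X\cdot\sigma$.

Area minus twice the enclosed volume is critical at the unit sphere. Its
second variation along $X$ is $\int(|\nabla v|^2-2v^2)$, and its Taylor
remainder is bounded by $C\eps_j^3\norm{X_j}_{W^{1,3}}^3$. So the rescaled
sets have volume $|B|+O(\eps_j^2)$, that is, $\delta(E_j)=O(\eps_j^2)$.
Undoing the rescaling therefore does not change $X$. The same expansion,
applied to $E_j$ itself, gives \eqref{eq:deficit-limit}. The volume
constraint gives $\int v=0$.

The normal is a smooth function of $\nabla\psi_j$, with linearization
$X-v\sigma-\nabla v$. This gives the first limit in \eqref{eq:limits}. The
second follows because $1-x\cdot\nu=(\nu-x)\cdot\nu$. Now \eqref{eq:mink}
shows $\norm{H-2}_2=O(\eps_j)$. For a smooth field $\Phi$ with
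$\phi=\Phi\cdot\sigma$ on $\Sph$, linearization of the first variation gives
\[
 \int_{\Sigma_j}(H-2)\Phi\cdot\nu
 =\int_{\Sigma_j}(\operatorname{div}_{\Sigma_j}\Phi-2\Phi\cdot\nu)
 =\eps_j\int_{\Sph}(\nabla v\cdot\nabla\phi-2v\phi)+o(\eps_j).
\]
This identifies the weak limit.
\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Suppose \eqref{eq:cov} fails along a sequence $\tau_j\to0$.
Lemma~\ref{lem:extremal} gives $t_j\to0$ and sets $E_j$ to which
Lemma~\ref{lem:linear} applies. Let $v_\ell$ be the component of $v$ of degree
$\ell$, and put
\[
 L_\ell=\ell(\ell+1),\qquad
 d_\ell=\frac{L_\ell-2}{8\pi}\norm{v_\ell}_2^2\ge0\qquad(\ell\ge1).
\]
Then $\delta(E_j)/\eps_j^2\to\sum d_\ell$.

Since $\bar k^2\le D$ and $\norm{1-x\cdot\nu}_2=O(\eps_j)$, inequality
\eqref{eq:violation} gives $\int D=O(\eps_j^2)$. So $k/\eps_j$ is bounded in
$L^2$. The function $\bar k$ differs from $a(H-2)$ by a constant, and
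$a\to1/2$. Along a subsequence, therefore,
\begin{equation}\label{eq:kbar}
 \frac{\bar k}{\eps_j}\rightharpoonup
 \kappa+\frac12\sum_\ell(L_\ell-2)v_\ell
\end{equation}
for some constant $\kappa$. As $v$ has mean zero,
\begin{equation}\label{eq:mean-part}
 \liminf\frac1{4\pi\eps_j^2}\int\bar k^2\ge\sum_\ell\frac{L_\ell-2}2d_\ell,\qquad
 \lim\frac1{4\pi\eps_j^2}\int2\bar k(1-x\cdot\nu)=-2\sum_\ell d_\ell .
\end{equation}

We next bound the variance of $k$ in the direction $e$. Write
$v_2=A\sigma\cdot\sigma$ with $A$ symmetric and trace-free, and put
\[
 q(x,e)=Ae\cdot e+\tfrac12A\nu\cdot\nu .
\]
Then $\Av_eq=0$. Lemma~\ref{lem:quad} and \eqref{eq:kbar} give
\[
 \frac1{\eps_j}\int_{\Sigma_j}\Av_e\big[q\,(k-\bar k)\big]
 \to-\frac52\norm{v_2}_2^2+\norm{v_2}_2^2=-\frac32\norm{v_2}_2^2 .
\]
A uniformly chosen unit tangent vector of $\Sph$ is itself uniformly
distributed on $\Sph$. Hence
$\int\Av_eq^2\to(1-\frac14)\norm{v_2}_2^2$. Since
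$D-\bar k^2\ge\Av_e(k-\bar k)^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:variance}
 \liminf\frac1{4\pi\eps_j^2}\int(D-\bar k^2)\ge\frac3{4\pi}\norm{v_2}_2^2
 =\frac32d_2 .
\end{equation}

Insert \eqref{eq:mean-part} and \eqref{eq:variance} into
\eqref{eq:violation}. The result is
\[
 \frac92d_2+\sum_{\ell\ge3}\frac{L_\ell}2d_\ell\le\lambda\sum_{\ell\ge2}d_\ell .
\]
Every coefficient on the left is at least $9/2$, so all $d_\ell$ vanish. Then
$\delta(E_j)=o(\eps_j^2)$ and $(H-2)/\eps_j\rightharpoonup0$. Returning to
\eqref{eq:violation}, we find $\int\bar k^2\le\int D=o(\eps_j^2)$. So
$(H-2)/\eps_j$ is a constant plus $o(1)$ in $L^2$, and its weak limit forces
$\norm{H-2}_2=o(\eps_j)$. Now \eqref{eq:mink} reads $\eps_j^2=o(\eps_j^2)$, a
contradiction.

For optimality take $E=MB$ with $\det M=1$, and write
$|M^{-1}\omega|=e^{f(\omega)}$. Then
$|E\cap(E+t\omega)|=C_B(te^{f(\omega)})$. For $M$ near the identity and
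$t\le1$, it follows that
\[
 \delta(E)=\Av e^f-1,\qquad w_t(E)=\Av e^{3f}-1,\qquad \Av e^{-3f}=1 .
\]
As $M$ tends to the identity, $\delta(E)\sim2\Av f^2$ and
$w_t(E)\sim9\Av f^2$.
\end{proof}

From now on fix $\lambda=17/4$ and a corresponding $\tau$. Then
\begin{equation}\label{eq:four}
 w_t(E)\ge4\delta(E)\qquad\text{if }t\le\tau\text{ and }\delta(E)\le\tau/16 .
\end{equation}

\section{Comparison with two balls for every step kernel}\label{sec:steps}

For $T>0$ put
\[
 I_T(E)=\iint_{E\times E}\one_{\{|x-y|<T\}}=4\pi\int_0^Tt^2C_E(t)\dd t,
 \qquad \Gamma(T)=\frac{I_T(B)-2I_T(B')}{\delta_2}.
\]
Thus $\Gamma$ is the interaction saved per unit of deficit by splitting the
ball in two. We compare it with
\[
 \Gamma_0(T)=\pi^2T^4\Big(1-\frac{T^2}4\Big)\qquad(0<T\le2),
\]
which will bound the same ratio for infinitesimal deformations.

\begin{lemma}[Splitting is more efficient than deformation]\label{lem:Gamma}
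The function $\Gamma$ is continuous, positive, nondecreasing, and constant on
$[2,\infty)$. It satisfies $\Gamma>\Gamma_0$ on $(0,2]$, and
\begin{equation}\label{eq:Gamma}
 \Gamma(T)=\pi^2T^4\Big(1-\frac{T^2}{18\delta_2}\Big)\qquad(T\le2^{2/3}).
\end{equation}
\end{lemma}
\begin{proof}
Note that $\delta_2>1/4$. For $t\le2^{2/3}$, the diameter of $B'$,
\[
 C_B(t)-2C_{B'}(t)=\pi t\delta_2-\frac{\pi t^3}{12}>0 .
\]
For larger $t$ the difference is $C_B(t)\ge0$, which vanishes for $t\ge2$.
This proves \eqref{eq:Gamma} and the qualitative statements. Since
$18\delta_2>9/2$, formula \eqref{eq:Gamma} gives $\Gamma>\Gamma_0$ up to
$2^{2/3}$. Beyond that point,
\[
 \Gamma(T)\ge\Gamma(2^{2/3})>\pi^2\cdot6.3\Big(1-\frac{2.52}{4.5}\Big)
 >\frac{64}{27}\pi^2=\max\Gamma_0 .\qedhere
\]
\end{proof}

\begin{lemma}[Small graphs]\label{lem:graphs}
Let $E$ be admissible, with barycenter at the origin and boundary
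$r(\sigma)^3=1+3f(\sigma)$. Then, uniformly for $T\in[\tau,2]$,
\[
 I_T(B)-I_T(E)\le\big(\Gamma_0(T)+o(1)\big)\delta(E)
 \qquad\text{as }\norm f_{C^1}\to0 .
\]
\end{lemma}
\begin{proof}
The constraints give $f_0=0$ and $\norm{f_1}_2=O(\norm f_2^2)$. Expanding
$P(E)=\int r^2(1+r^{-6}|\nabla f|^2)^{1/2}$, as in \cite{Fuglede}, we get
\begin{equation}\label{eq:fuglede}
 \delta(E)=\frac{1+o(1)}{8\pi}\sum_{\ell\ge2}(L_\ell-2)\norm{f_\ell}_2^2,
 \qquad\norm f_2^2\le C\delta(E).
\end{equation}

Let $s=1-T^2/2$. The kernel $\one_{\{|\sigma-\sigma'|<T\}}$ on $\Sph$ acts on
degree $\ell\ge1$ with eigenvalue
\[
 \mu_\ell=2\pi\int_s^1P_\ell=\pi(1-s^2)\frac{2P_\ell'(s)}{L_\ell},
\]
where $P_\ell$ is the Legendre polynomial. The radial potential
$U(|x|)=|B\cap B_T(x)|$ is $C^1$ near $|x|=1$, uniformly in $T$. The
divergence theorem gives $U'(1)=-\mu_1$. With $\chi=\one_E-\one_B$,
\[
 I_T(E)-I_T(B)=2\int U\chi+\iint\one_{\{|x-y|<T\}}\chi(x)\chi(y).
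\]
The first term is $(-\mu_1+o(1))\norm f_2^2$. In the second, replace $x,y$ by
their projections $\sigma,\sigma'$ on $\Sph$. This changes the kernel only
where $\big||\sigma-\sigma'|-T\big|\le C\norm f_\infty$. For fixed $\sigma$
that set has area $O(\norm f_\infty)$, so Schur's test bounds the error by
$o(1)\norm f_2^2$. Therefore
\[
 I_T(B)-I_T(E)=\sum_{\ell\ge2}(\mu_1-\mu_\ell)\norm{f_\ell}_2^2+o(1)\norm f_2^2 .
\]
On $[-1,1]$ we have $|P_\ell''|\le P_\ell''(1)=L_\ell(L_\ell-2)/8$, and
$2P_\ell'(1)=L_\ell$. Hence
\[
 \mu_1-\mu_\ell\le\pi(1-s^2)(1-s)\frac{L_\ell-2}4
 =\Gamma_0(T)\frac{L_\ell-2}{8\pi}.
\]
Together with \eqref{eq:fuglede} this proves the lemma.
\end{proof}

\begin{proposition}[One inequality for all steps]\label{prop:steps}
There is $0<\delta_0\le\tau/16$ such that every admissible $E$ with
$0<\delta(E)\le\delta_0$ satisfies
\begin{equation}\label{eq:steps}
 I_T(B)-I_T(E)<\Gamma(T)\,\delta(E)\qquad\text{for all }T>0 .
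\end{equation}
\end{proposition}
\begin{proof}
For $t\le\tau$, inequality \eqref{eq:four} gives
$C_B(t)-C_E(t)\le\delta(E)(\pi t-\pi t^3/3)$. So for $T\le\tau$,
\[
 I_T(B)-I_T(E)\le\pi^2T^4\Big(1-\frac{4T^2}{18}\Big)\delta(E).
\]
This implies \eqref{eq:steps}, because $4>1/\delta_2$. For $T\ge2$ the
quantities $I_T(B)$ and $\Gamma(T)$ are constant and $I_T(E)$ is
nondecreasing. It remains to treat $T\in[\tau,2]$.

Suppose \eqref{eq:steps} fails for sets $E_j$ with $0<\delta(E_j)\to0$ and
for $T_j\in[\tau,2]$. After translation $E_j\to B$ in $L^1$ \cite{FMP}. Put
\[
 \Gamma_j=\tfrac12\big(\Gamma(T_j)+\Gamma_0(T_j)\big),\qquad
 \mathcal J_j(E)=\Gamma_j\delta(E)+I_{T_j}(E)-I_{T_j}(B).
\]
Then $\mathcal J_j(E_j)<0$. By Lemma~\ref{lem:Gamma}, the numbers $\Gamma_j$
and $\Gamma_j-\Gamma_0(T_j)$ are bounded below by a positive constant.

For a fixed $\Lambda>3$, let $G_j$ minimize $P(G)+\Lambda|G\triangle E_j|$
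with no volume constraint. The field $x/\max\{1,|x|\}$ shows that
$P(G)\ge P(B)-3|G\triangle B|$. Comparison with $B$ therefore gives
\[
 (\Lambda-3)|G_j\triangle E_j|\le(\Lambda+3)|B\triangle E_j|\to0 .
\]
The sets $G_j$ are $\Lambda$-minimizers of perimeter converging to $B$. So
their boundaries are eventually radial graphs converging to $\Sph$ in $C^1$
\cite{CL,Maggi}.

Dilate $G_j$ to an admissible set $\widetilde G_j$. The changes in $P$ and
$I_{T_j}$, and also $|I_{T_j}(G_j)-I_{T_j}(E_j)|$, are at most
$C|G_j\triangle E_j|$ with an absolute constant. On the other hand,
$P(G_j)\le P(E_j)-\Lambda|G_j\triangle E_j|$. If $\Lambda$ was chosen large
enough, then $\mathcal J_j(\widetilde G_j)\le\mathcal J_j(E_j)<0$. After
centering $\widetilde G_j$ at its barycenter, this contradicts
Lemma~\ref{lem:graphs}.
\end{proof}

\section{From small deficit to small asymmetry}\label{sec:shell}

A set close to $B$ in $L^1$ may have very large perimeter. For a short-range
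kernel, this need not cost much energy. We compare such a set with a thin
shell.

\begin{proposition}[A shell competitor]\label{prop:shell}
There are absolute constants $\eta>0$ and $0<\theta_0<1/2$ with the following
property. If $E$ is admissible, $\alpha(E)\le\eta$, and
$\delta(E)\ge\delta_0$, then there is an admissible spherical shell $S$ such
that
\begin{align}
 P(E)&=(1-2\theta_0)P(B)+\theta_0\cdot2P(B')+\theta_0P(S),\label{eq:shellP}\\
 I_T(E)&>(1-2\theta_0)I_T(B)+\theta_0\cdot2I_T(B')+\theta_0I_T(S)
 \qquad(T>0).\label{eq:shellI}
\end{align}
\end{proposition}
\begin{proof}
An admissible shell $S=B_{R+h}\setminus B_R$ has
$\delta(S)=R^2+(R+h)^2-1$. This increases continuously from $0$ to $\infty$
with $R$, while $h\to0$. Choose $\theta_0$ so small that
$2\theta_0<\varphi(\delta_0)$, and that every shell with
$\delta(S)\ge\delta_0/\theta_0-\delta_2$ has $R\ge1$ and $h\le\tau$. Define $S$
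by $\delta(E)=\theta_0(\delta_2+\delta(S))$. This is \eqref{eq:shellP}.

For $t\le h$, every translate of $B_R$ by a vector of length $t$ lies in
$B_{R+h}$. Inclusion and exclusion give
$C_S(t)=C_{B_{R+h}}(t)+C_{B_R}(t)-2|B_R|$, so $w_t(S)=1$. Two distant copies
of $B'$ also have $w_t=1$. By Theorem~\ref{thm:cov},
$w_t(E)\ge\varphi(\delta_0)>2\theta_0$. The volume and perimeter terms in
\eqref{eq:W} match exactly, so \eqref{eq:shellI} holds for $T\le h$.

For $T\ge h$, rewrite \eqref{eq:shellI} as
\begin{equation}\label{eq:gain}
 I_T(B)-I_T(E)<\theta_0\big[\delta_2\Gamma(T)+I_T(B)-I_T(S)\big].
\end{equation}
Translate $E$ so that $|E\triangle B|=\alpha(E)|B|$. Since
$I_T(E)\ge I_T(E\cap B)$, the left side is at most
$\eta|B|\min\{|B_T|,|B|\}$. For $T\ge\tau$, Riesz's rearrangement inequality
gives $I_T(S)\le I_T(B)$. The right side is then at least
$\theta_0\delta_2\Gamma(\tau)$, and \eqref{eq:gain} holds if $\eta$ is small.

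Finally let $h\le T\le\tau$. From $1=(R+h)^3-R^3\le3h(R+h)^2$ and $R\ge1$ we
get $h\delta(S)\ge1/3$. For $t\le h$,
\[
 C_B(t)-C_S(t)=\pi t\delta(S)-\frac{\pi t^3}{12}.
\]
This is nonnegative, and it is at least $1/2$ when $t\ge h/2$.

For $t\ge h$ and $x\in S$, the quantity $|x+t\omega|^2$ is uniformly
distributed on an interval of length $4t|x|\ge4hR$. So the fraction of
directions with $x+t\omega\in S$ is at most $h(2R+h)/(4hR)\le3/4$. For
$h\le t\le\tau$ it follows that
$C_B(t)-C_S(t)\ge|B|/4-\pi\tau\ge1/2$. Integration over $[T/2,T]$ gives
\[
 I_T(B)-I_T(S)\ge\tfrac7{16}|B_T| .
\]
So \eqref{eq:gain} also holds in this range if $\eta|B|<7\theta_0/16$.
\end{proof}

\section{Proof of the main theorem}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta_0$ from Proposition~\ref{prop:steps} and $\eta$ from
Proposition~\ref{prop:shell}. Neither involves a kernel. Given a repulsive
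$K\not\equiv0$, there is a nonzero positive measure $m$ on $(0,\infty)$ with
$K(r)=m((r,\infty))$ for almost every $r$. Then
\[
 I_K(E)=\int I_T(E)\dd m(T),
\]
and this is finite for bounded sets. Two copies of $B'$ moving apart show
that $\inf F_K\le2F_K(B')$.

If $0<\delta(E)\le\delta_0$ and $\theta=\delta(E)/\delta_2$, then
$P(E)=(1-\theta)P(B)+2\theta P(B')$. Inequality \eqref{eq:steps} says
$I_T(E)>(1-\theta)I_T(B)+2\theta I_T(B')$ for all $T$. Integration against $m$
proves \eqref{eq:mixture}, which is the second assertion.

The right side of \eqref{eq:mixture} is at least $\inf F_K$. So a minimizer
that is not a ball has $\delta(E)>\delta_0$. If it also had
$\alpha(E)\le\eta$, integration of \eqref{eq:shellI} would give
\[
 F_K(E)>(1-2\theta_0)F_K(B)+\theta_0\cdot2F_K(B')+\theta_0F_K(S)\ge\inf F_K,
\]
a contradiction. This proves the first assertion.

For the third, the energy of each competitor is affine in $\beta$. So the
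couplings at which $B$ minimizes form a closed interval containing zero. The
interval is bounded, because $2I_K(B')<I_K(B)$. Below its endpoint $\beta_g$,
the energy is a convex combination of $F_{\beta_gK}$ and $P$, with positive
weight on $P$. Uniqueness then follows from the isoperimetric inequality.

Let $\beta'>\beta_g$. Some admissible $E$ has
$F_{\beta'K}(E)<F_{\beta'K}(B)$, and we may assume $\delta(E)>\delta_0$.
Indeed, otherwise \eqref{eq:mixture} gives
$2F_{\beta'K}(B')<F_{\beta'K}(B)$, and we replace $E$ by two distant balls.
Thus
\[
 I_K(B)-I_K(E)>\frac{4\pi\delta(E)}{\beta'}>\frac{4\pi\delta_0}{\beta'} .
\]
In particular $\beta'>4\pi\delta_0/I_K(B)$. For $\beta>\beta'$ the same set
satisfies
\[
 F_{\beta K}(E)-F_{\beta K}(B)<4\pi\delta(E)\Big(1-\frac\beta{\beta'}\Big)
 <-4\pi\delta_0\frac{\beta-\beta'}{\beta'} .
\]
Letting $\beta'\downarrow\beta_g$ gives the lower bound for $\beta_g$ and
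\eqref{eq:kink}.
\end{proof}

\appendix

\section{The quadrupole moment of the nonlocal curvature}\label{app:quad}

This calculation supplies the term $\frac32d_2$ in \eqref{eq:variance}. It
requires no relation between the rates at which $t_j$ and $\eps_j$ tend to
zero.

\begin{lemma}\label{lem:quad}
In the setting of Lemma~\ref{lem:linear}, let $t_j\to0$, and define $k$ and
$D$ by \eqref{eq:kD} at distance $t_j$. Suppose $\int D=O(\eps_j^2)$. Let $A$
be symmetric and trace-free, and put $Y(\sigma)=A\sigma\cdot\sigma$. Then
\[
 \frac1{\eps_j}\int_{\Sigma_j}\Av_e\big[(Ae\cdot e)\,k\big]
 \to-\frac52\int_{\Sph}vY .
\]
\end{lemma}
\begin{proof}
Drop the index $j$, and write $x=\xi\nu+x^\top$ on $\Sigma$. Apply
\eqref{eq:matrix} with the trace-free matrix
$M(\omega)=(A\omega\cdot\omega)(\mathrm{Id}-3\omega\otimes\omega)$. This gives
\begin{equation}\label{eq:zeta}
 \int_\Sigma\Av_\omega\big[\zeta\,\one_E(x+t\omega)\big]=0,\qquad
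 \zeta=(A\omega\cdot\omega)\big[\xi-(3x\cdot\omega+2c)z\big].
\end{equation}
We split $\one_E(x+t\omega)=\one_{\{z<-c\}}+Z$.

\emph{The reference cap.} With $P_2(z)=(3z^2-1)/2$,
\[
 \Av_e(A\omega\cdot\omega)=P_2(z)\,A\nu\cdot\nu,\qquad
 \Av_e\big[(A\omega\cdot\omega)(x^\top\cdot\omega)\big]=z(1-z^2)\,A\nu\cdot x^\top .
\]
Integration over $-1<z<-c$ yields
\[
 \Av_\omega\big[\zeta\one_{\{z<-c\}}\big]
 =(\gamma_1\xi+\gamma_2)\,A\nu\cdot\nu+\gamma_3\,A\nu\cdot x^\top,
\]
where the coefficients depend only on $c$:
\begin{gather*}
 \gamma_1=-\int_c^1P_2^2=-\frac15+\frac c4+O(c^3),\qquad
 \gamma_2=c\int_c^1zP_2=\frac c8+O(c^3),\\
 \gamma_3=-\frac32\int_c^1z^2(1-z^2)=-\frac15+O(c^3).
\end{gather*}
The terms with coefficient $-1/5$ add up to $-\frac15A\nu\cdot x$. Their
integral over $\Sigma$ is exactly zero, because $\tr A=0$.

For the same reason $\int A\nu\cdot\nu=\int A\nu\cdot(\nu-x)$. The tangential
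part of $A\sigma$ is $\frac12\nabla Y$, and $-\Delta Y=6Y$. So
\eqref{eq:limits} gives
\[
 \frac1\eps\int_\Sigma A\nu\cdot\nu\to-\int_{\Sph}A\sigma\cdot(v\sigma+\nabla v)
 =-4\int vY,\qquad
 \frac1\eps\int_\Sigma\xi\,A\nu\cdot\nu\to-3\int vY .
\]
Also $\int A\nu\cdot x^\top=O(\eps)$. The $O(c^3)$ parts of the coefficients
therefore contribute $O(c^3\eps)$, and
\begin{equation}\label{eq:cap}
 \frac1{c\eps}\int_\Sigma\Av_\omega\big[\zeta\one_{\{z<-c\}}\big]
 \to\Big(-\frac34-\frac12\Big)\int vY=-\frac54\int vY .
\end{equation}

\emph{The remainder.} The surfaces are uniformly bounded. So
$|\zeta(z,e)-\zeta(-c,e)|\le C|z+c|$ and
$\zeta(-c,e)=\xi\,Ae\cdot e+O(c)$. By \eqref{eq:kD},
\[
 \Av_\omega[\zeta Z]=-\frac c2\Av_e\big[\zeta(-c,e)\,k\big]+O(c^2D).
\]
We have $\norm k_2=O(\eps)$, $\norm{\xi-1}_2\to0$, and $\int D=O(\eps^2)$.
Hence
\begin{equation}\label{eq:rem}
 \frac1{c\eps}\int_\Sigma\Av_\omega[\zeta Z]
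 =-\frac1{2\eps}\int_\Sigma\Av_e\big[(Ae\cdot e)\,k\big]+o(1).
\end{equation}
By \eqref{eq:zeta}, the left sides of \eqref{eq:cap} and \eqref{eq:rem} sum to
zero. This proves the lemma.
\end{proof}

\begingroup
\small\raggedright
\endgroup

\end{document}
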